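\documentclass[a4paper,10pt]{article}

\usepackage{amsmath,amsthm,amssymb}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\DeclareMathOperator{\id}{Id}

\newtheorem{teo}{Theorem}[section]
\newtheorem{lema}[teo]{Lemma}
\newtheorem{fact}[teo]{Fact}

\title{A short proof of rigidity for Baumslag-Solitar actions with (pseudo)-Anosov elements}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Let $f$ and $h$ be homeomorphisms of a closed surface satisfying the relation $hfh^{-1}=f^n$ of the group $BS(1,n)$, $n\geq 2$. Assume that $f$ is isotopic to the identity, and irrotational if the surface is a torus. Alonso, Guelman and Xavier proved that $f=\id$ whenever $h$ is (pseudo)-Anosov with stretch factor $\lambda>n$. We give a short proof, the same in every genus, by showing that the maximal displacement $C$ of a lift of $f$ in the flat metric of $h$ satisfies $C\leq C/\lambda$. We also give an elementary proof of their second theorem, which removes the condition $\lambda>n$ for area-preserving maps of the torus.
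\end{abstract}

\section{Introduction}

The groups $BS(1,n)=\langle a,b : aba^{-1}=b^n\rangle$, $n\geq 2$, are solvable members of a family introduced by Baumslag and Solitar \cite{bs}. The generator $b$ is distorted, and this restricts their actions on surfaces: see \cite{fh} for area-preserving diffeomorphisms and \cite{gl1} for homeomorphisms. J.~Alonso, N.~Guelman and J.~Xavier \cite{agx} proved two rigidity theorems for actions in which $a$ acts by a (pseudo)-Anosov map. The purpose of this note is to simplify the proofs of both.

In what follows, $S$ is the torus or a closed connected surface of negative Euler characteristic, and $f,h:S\to S$ are homeomorphisms with
$$hfh^{-1}=f^n,\qquad n\geq 2.$$
We keep the standing conventions of \cite[Section 2]{agx}: \emph{$f$ is isotopic to the identity and, when $S=\T^2$, it is irrotational}. The latter means that some lift $F$ of $f$ has rotation set $\{0\}$, so that $F^k(z)/k\to 0$ for every $z\in\R^2$. Section \ref{ex} shows that this convention is needed, and that without it one still finds that $f$ has finite order.

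The main theorem is the following.

\begin{teo}[\cite{agx}]\label{main}
If $h$ is (pseudo)-Anosov with stretch factor $\lambda>n$, then $f=\id$.
\end{teo}

In a faithful action on a closed orientable surface of genus $g\geq1$, the image of some positive power of $b$ satisfies our conventions (by \cite{flm} if $g\geq 2$ and by \cite{gl1} if $g=1$). Hence no action with such an $h$ is faithful.

The second theorem puts no condition on $\lambda$.

\begin{teo}[\cite{agx}]\label{cons}
If $S=\T^2$, $h$ is Anosov, and $f$ preserves a Borel probability measure of full support (for instance, area), then $f=\id$.
\end{teo}

The proof of Theorem \ref{main} in \cite{agx} has two steps, and we follow that plan. The first compares the rates $\lambda^m$ and $n^m$ to show that $f$ moves points along stable leaves. The second shows that it does not move them at all, and takes most of the work there. It involves the contractibility of fixed points, the action on prongs and on the circle at infinity, a lift of the action to a branched orientation cover, and a proof that a signed displacement has constant sign, based on the density of leaves.

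The work closest to ours is by the same authors and C.~Rivas \cite[Section 4]{agrx}. For a diagonal linear map $h$ of the plane, they carry out the second step by noting that the points of each invariant line are recurrent, hence fixed. This gives a short proof on the torus, and in that case our proof is a variant of theirs. They work with the global forms $dx$ and $dy$, which are not available for a general pseudo-Anosov map. In higher genus we know of no earlier proof besides that of \cite{agx}.

Two observations let a one-dimensional argument of this kind work on every surface. First, we join each point of the universal cover to its image by a geodesic of the flat metric, and use the classical fact that $h$ sends geodesics to geodesics. Second, a continuous function has the same supremum on a dense set, so it is enough to bound the displacement on the leaves that miss the singularities. Each of these is a line and can be treated on its own, with no coherent choice of orientations. None of the ingredients of the second step listed above is then needed, nor is any dynamical property of $h$ beyond its definition.

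Theorem \ref{cons} is deduced in \cite{agx} from a deep theorem of A.~Koropecki and F.~Tal \cite{kt}. Here we replace that theorem by the intermediate value theorem and the fact that $f$ commutes with its powers. Under differentiability hypotheses more is known: Guelman and Liousse \cite{gl2} exclude faithful $C^1$ actions on the torus with $h$ Anosov. We do not settle the question, raised in \cite{agx}, of general homeomorphisms with $\lambda<n$.

\section{Preliminaries}

\subsection{(Pseudo)-Anosov homeomorphisms}

A homeomorphism $h$ is \emph{(pseudo)-Anosov} with \emph{stretch factor} $\lambda>1$ if it preserves two transverse measured foliations, whose singularities have at least three prongs, and multiplies their measures by $\lambda$ and $\lambda^{-1}$ (see \cite{fm}). Away from the singularities, the two measures give local coordinates in which unstable leaves are \emph{horizontal}, stable leaves are \emph{vertical}, and
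\begin{equation}\label{affine}
h(x,y)=(\pm\lambda x,\pm\lambda^{-1}y)+\text{constant}.
\end{equation}
The metric $dx^2+dy^2$ is flat, with a cone point of angle $k\pi$ at each $k$-pronged singularity.

We write $\tilde S$ for the universal cover, $d$ for the lifted distance, and $\Gamma$ for the group of covering transformations, which acts by isometries. We fix a lift $H$ of $h$.

On the torus there are no singularities, and $h$ is called \emph{Anosov}. These are the maps topologically conjugate to hyperbolic automorphisms. In this case $\tilde S=\R^2$, the group $\Gamma$ is a lattice of translations, and $H$ is given globally by \eqref{affine}. Its linear part $A$ is an automorphism of $\Gamma$. In particular $\lambda$ is irrational, since a rational eigenvalue of a matrix in $GL(2,\Z)$ is $\pm1$.

\subsection{Flat geodesics}

All cone angles exceed $2\pi$, so $\tilde S$ is a complete CAT(0) space, and its geodesics have the following textbook description \cite[I.5.10, II.1.4, II.4.1, II.5.2]{bh}.

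\begin{fact}\label{geo}
Any two points $p,q\in\tilde S$ are joined by a unique shortest arc $[p,q]$. An arc is shortest if and only if it consists of finitely many straight segments, with consecutive ones meeting at a singularity and making an angle of at least $\pi$ on each side.
\end{fact}

We call $[p,q]$ \emph{vertical} if all its segments are vertical, allowing $p=q$. A \emph{regular line} is a vertical leaf of $\tilde S$ that runs into no singularity in either direction.

\begin{lema}\label{flat}
\begin{enumerate}
\item $H([p,q])=[H(p),H(q)]$ for all $p,q\in\tilde S$.
\item Each regular line $L$ is isometric to $\R$ for the distance $d$. If $p\in L$ and $[p,q]$ is vertical, then $q\in L$.
\item The union of the regular lines is dense in $\tilde S$.
\end{enumerate}
\end{lema}

\begin{proof}
By \eqref{affine}, $H$ takes straight segments to straight segments, and sectors of angle $\pi$ to sectors of angle $\pi$. So it preserves the condition in Fact \ref{geo}, which gives item 1.

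A regular line is straight and infinite in both directions, and each of its subarcs is shortest by Fact \ref{geo}. A vertical geodesic starting on it could leave it only at a singularity, and it contains none. This gives item 2.

The points on no regular line lie on the countably many vertical leaves issuing from singularities. These have zero area, which gives item 3.
\end{proof}

\subsection{Lifting the Baumslag-Solitar equation}

The next statement also appears in \cite{agx}; we give a direct proof.

\begin{lema}\label{lift}
There is a lift $F$ of $f$ that commutes with $\Gamma$ and satisfies $HFH^{-1}=F^n$.
\end{lema}

\begin{proof}
On the torus, take the irrotational lift. Otherwise, take the endpoint of the lift, starting at $\id$, of an isotopy from $\id$ to $f$. In both cases $F$ commutes with $\Gamma$, and so does $HFH^{-1}$, because $H$ normalizes $\Gamma$. As $HFH^{-1}$ and $F^n$ both lift $f^n$, we get $HFH^{-1}=TF^n$ with $T$ in the center of $\Gamma$.

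If $\chi(S)<0$, this center is trivial. On the torus, $T$ is the translation by some $w\in\Gamma$, and $HF^kH^{-1}(z)=F^{nk}(z)+kw$. Dividing by $k$ and letting $k\to\infty$ gives $w=0$.
\end{proof}

By induction,
\begin{equation}\label{iter}
H^mF=F^{n^m}H^m\qquad\text{for all } m\geq 0.
\end{equation}
The function $p\mapsto d(p,F(p))$ is continuous and $\Gamma$-invariant, and $S$ is compact, so
$$C=\sup_{p\in\tilde S}d(p,F(p))<\infty .$$

\section{An example on the torus}\label{ex}

This section only explains the irrotationality convention, and is not used in the proofs.

Let $h$ be the automorphism $\left(\begin{smallmatrix}3&1\\2&1\end{smallmatrix}\right)$ of $\R^2/\Z^2$, and let $f$ be the translation by $(1/3,2/3)$. Then $hfh^{-1}=f^2$ and $\lambda=2+\sqrt3>2$, while $f$ preserves area and has order three. So both theorems need the convention.

Only torsion can arise in this way. Let $f$ be merely isotopic to the identity on $\T^2$ and let $F$ be any lift, so that $HFH^{-1}=F^n+w$ with $w\in\Gamma$. The number $N=|\det(nI-A)|$ is a positive integer, and $v=N(nI-A)^{-1}w$ belongs to $\Gamma$. The lift $G=F^N+v$ of $f^N$ satisfies
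$$HGH^{-1}=F^{nN}+Nw+Av=F^{nN}+nv=G^n.$$
The proofs below use our conventions only through the conclusion of Lemma \ref{lift}. They therefore apply to $G$, and give $f^N=\id$ in both theorems.

\section{Actions with large stretch factor}

The following lemma holds for every $\lambda>1$.

\begin{lema}\label{vertical}
If $[p,F(p)]$ is vertical for every $p\in\tilde S$, then $F=\id$.
\end{lema}

\begin{proof}
Let $q\in\tilde S$ and $p=H^{-1}(q)$. The arc $H([p,F(p)])$ joins $q$ to $F^n(q)$, and $H$ divides vertical lengths by $\lambda$. Hence $d(q,F^n(q))\leq C/\lambda$.

Now suppose that $q$ lies on a regular line $L$. By item 2 of Lemma \ref{flat}, $F$ maps $L\cong\R$ into itself. This restriction is continuous and injective, and moves points by at most $C$, so it is increasing. The orbit of $q$ is then monotone, and
$$d(q,F(q))\leq d(q,F^n(q))\leq C/\lambda .$$
Such points $q$ are dense, so $C\leq C/\lambda$. Thus $C=0$.
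\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Suppose that some $[p,F(p)]$ contains a straight segment whose horizontal component has length $c>0$. Then $H^m([p,F(p)])$ has length at least $c\lambda^m$. By item 1 of Lemma \ref{flat} and by \eqref{iter}, it is the shortest arc from $q=H^m(p)$ to $F^{n^m}(q)$. The triangle inequality gives
$$c\lambda^m\leq d\bigl(q,F^{n^m}(q)\bigr)\leq Cn^m\qquad\text{for all } m\geq0,$$
which is impossible as $\lambda>n$. So every $[p,F(p)]$ is vertical, and $F=\id$ by Lemma \ref{vertical}.
\end{proof}

\section{The conservative case}

Let $S=\T^2$ and let $h$ be Anosov. After replacing $(H,n,\lambda)$ by $(H^2,n^2,\lambda^2)$ and placing the origin at the fixed point of $H$, we have $H(x,y)=(\lambda x,\lambda^{-1}y)$. The lattice $\Gamma$ is discrete and $H$-invariant, so it has no nonzero vector on either axis. The horizontal and vertical linear flows on $\T^2$ are therefore minimal.

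Write $F(z)=z+(\alpha(z),\beta(z))$, where $\alpha$ and $\beta$ are continuous and $\Gamma$-periodic, and put $F_m=F^{n^m}$. Equation \eqref{iter} becomes
\begin{equation}\label{disp}
F_m(z)=z+\bigl(\lambda^m\alpha(H^{-m}z),\ \lambda^{-m}\beta(H^{-m}z)\bigr).
\end{equation}

The next lemma needs no invariant measure. Long leaf segments are also used to exclude a change of sign in \cite{agx}, for the other component of the displacement. Finding an invariant foliation is also the first step of Hurtado and Xue \cite{hx}, who do it for groups of diffeomorphisms by a ping-pong argument.

\begin{lema}\label{sign}
Either $\alpha\geq0$ everywhere or $\alpha\leq0$ everywhere.
\end{lema}

\begin{proof}
Otherwise, the open sets $\{\alpha>\delta\}$ and $\{\alpha<-\delta\}$ are nonempty for some $\delta>0$. By minimality and compactness, there is $\ell>0$ such that every vertical segment of length $\ell$ meets both. Let $I_m(z)$ be the vertical segment of length $\ell\lambda^{-m}$ centered at $z$. Its image under $H^{-m}$ has length $\ell$, so \eqref{disp} and the intermediate value theorem give:
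\begin{itemize}
\item[$(*)$] on $I_m(z)$, the horizontal displacement of $F_m$ takes every value in $[-\delta\lambda^m,\delta\lambda^m]$.
\end{itemize}

Fix $z\in\R^2$ and $t\in\R$. For large $m$, choose $z_m\in I_m(z)$ where this displacement equals $t$. By \eqref{disp}, the vertical displacement of $F_m$ tends to $0$ uniformly. Hence $z_m\to z$ and $F_m(z_m)\to z+(t,0)$. Take second coordinates in
$$F(F_m(z_m))=F_m(F(z_m))$$
and let $m\to\infty$. We find that $F(z+(t,0))$ and $F(z)$ have the same second coordinate. So $\beta$ is constant on horizontal lines, and by minimality it is constant. Now \eqref{disp} with $m=1$ gives $n\beta=\beta/\lambda$, so $\beta=0$.

Thus $F$ preserves each horizontal line, and is increasing on it because its displacement is bounded. Consequently every $F_m$ moves each point of $\{\alpha>0\}$ to the right. But if $\alpha(z)>0$, then $I_m(z)\subset\{\alpha>0\}$ for large $m$, and this contradicts $(*)$.
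\end{proof}

\begin{proof}[Proof of Theorem \ref{cons}]
Since $\lambda$ is irrational, Theorem \ref{main} leaves only the case $\lambda<n$. Let $\mu$ be the invariant measure, and regard $\alpha$ as a function on $\T^2$. The horizontal displacement of $F_m$ is $\sum_{k=0}^{n^m-1}\alpha\circ f^k$. Integrating it and using \eqref{disp}, we obtain
$$n^m\left|\int\alpha\,d\mu\right|\leq\lambda^m\max|\alpha|\qquad\text{for all } m\geq0.$$
Hence $\int\alpha\,d\mu=0$. As $\mu$ has full support, Lemma \ref{sign} forces $\alpha\equiv0$. So every $[z,F(z)]$ is vertical, and $F=\id$ by Lemma \ref{vertical}.
\end{proof}

\end{document}
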